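# Vanishing Riemann sums and the Hölder exponent 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** How smooth can a non-zero even periodic function be if all its Riemann sums $\frac1n\sum_{k=1}^n f(k/n)$ vanish? Continuous examples have been known since Besicovitch (1961), and theorems of Haar and Bernstein exclude Hölder exponents above $1/2$. For the example of Bateman and Chowla, the estimates available under the generalized Riemann hypothesis give the exponents below $1/4$.

We prove unconditionally that the critical exponent is $1/2$ (Theorem 1), and that examples can be confined to an arbitrarily short interval and its reflection (Theorem 2). In the other direction, we prove uniqueness under a condition that does not force absolute convergence of the Fourier series (Theorems 3 and 4). Finally, we find the rate of decay that allows the Riemann sums of a Hölder function to be prescribed freely. This rate jumps at the exponent $1/2$ (Theorem 5).

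## 1. Null functions, Theorem 1

For a continuous function $f:\mathbb R/\mathbb Z\to\mathbb R$ and an integer $n\ge1$, put
$$R_nf=\frac1n\sum_{k=1}^n f(k/n).$$
We call $f$ *null* if $R_nf=0$ for every $n$. Odd functions are null by symmetry, so the question concerns even functions. An even function in a given linear class is determined by its Riemann sums exactly when the class contains no non-zero even null function.

Write $\omega(f,h)=\sup_{|x-y|\le h}|f(x)-f(y)|$. For $0<\alpha<1$, the class $C^\alpha$ is defined by $\omega(f,h)\ll h^\alpha$.

**Theorem 1.** *There is a non-zero even null function that belongs to $C^\alpha$ for every $\alpha<1/2$. There is none in $C^\alpha$ when $\alpha>1/2$.*

The second assertion is classical and is recalled in Section 2. Section 3 describes the earlier examples. Theorems 2, 3 and 4 are stated in Section 4, and Theorem 5 in Section 5. Section 6 contains the main construction. Theorem 2, and with it Theorem 1, is proved in Section 7. Sections 8, 9 and 10 prove Theorems 3, 4 and 5.

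Throughout, $e(x)=e^{2\pi ix}$, and $\mu$, $\varphi$, $\tau$ are the Möbius, Euler and divisor functions.

## 2. The obstruction of Haar and Bernstein

Since $R_nf\to\int_0^1f$, a null function has mean zero. For an even function of mean zero we write
$$f(x)\sim\sum_{k\ge1}a_k\cos2\pi kx .$$
If $\sum|a_k|<\infty$, then
$$R_nf=\sum_{m\ge1}a_{nm}.\tag{2.1}$$
Suppose that all these sums vanish. By inclusion–exclusion, so does the sum of $a_{nm}$ over the integers $m$ with no prime factor up to $z$. Hence $|a_n|\le\sum_{m>z}|a_{nm}|$ for every $z$, and $f=0$. This result is attributed to Haar [10, Part I, Problem 129].

By Bernstein's theorem [11, Chapter VI], the Fourier series converges absolutely whenever
$$\sum_{n\ge1}\frac{\omega(f,1/n)}{\sqrt n}<\infty.\tag{2.2}$$
This proves the second assertion of Theorem 1.

## 3. The examples of Besicovitch and of Bateman and Chowla

Besicovitch [4] built a non-zero even null function by an inductive procedure. Bateman and Chowla [3] then gave explicit examples, among them
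$$M(x)=\sum_{k\ge1}\frac{\mu(k)}k\cos2\pi kx .$$
Its continuity follows from Davenport's estimate for $\sum_{k\le N}\mu(k)e(kx)$. The same uniqueness question arises in the work of Ching and Chui [5] on means at roots of unity, of Loxton and Sanders [8] on quadrature rules, and of Grangé [7].

The regularity of $M$ is tied to the zeros of $L$-functions. Under the generalized Riemann hypothesis, Baker and Harman [1] bound Davenport's sum by $N^{3/4+\varepsilon}$, which gives $M\in C^\alpha$ for $\alpha<1/4$. Their results, combined with the zero-free half-plane $\Re s>7/8$ of the recent preprint [9], give a smaller positive exponent without hypothesis.

Conversely, $M\in C^\alpha$ implies $\sum_{k\le N}\mu(k)/k\ll N^{-\alpha}\log N$, so that $\zeta(s)\ne0$ for $\Re s>1-\alpha$. To prove Theorem 1 with this example, one would have to prove the Riemann hypothesis.

Like Besicovitch, we proceed by successive corrections. We need no information about primes beyond the maximal order of $\tau$.

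## 4. Near the critical exponent, Theorems 2, 3 and 4

Put
$$L(y)=y/\sqrt{\log y}\qquad(y\ge3).$$
Subject to finitely many linear conditions, a smooth function can be made null by altering it on a short interval.

**Theorem 2.** *Let $I\subset(0,1)$ be a non-empty open interval. There are constants $q_0$ and $C$ with the following property. If $F$ is a $C^\infty$ periodic function of mean zero and $R_nF=0$ for $n\le q_0$, then $F$ agrees outside $I$ with a null function $f$ such that*
$$\omega(f,h)\ll h^{1/2}\exp\big(C\,L(\log(1/h))\big)\qquad(0<h\le1/100).\tag{4.1}$$
*Moreover, every non-empty open interval supports a non-zero null function satisfying a bound of this form.*

The right side of (4.1) is $h^{1/2-o(1)}$. On the other side of the critical exponent, we have the following result.

**Theorem 3.** *Let $f$ be an even null function in $C^\alpha$ for some $\alpha>0$. Suppose that*
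$$\liminf_{U\to\infty}\ \sum_{U<k\le U^{4/\alpha}}k\,a_k^2=0 .\tag{4.2}$$
*Then $f=0$. In particular, an even null function is zero if*
$$\omega(f,h)=o\Big(h^{1/2}\big(\log(1/h)\big)^{-1/2}\Big)\qquad(h\to0).\tag{4.3}$$

The Hölder hypothesis cannot be dropped from the first assertion.

**Theorem 4.** *There is a non-zero even null function with $\sum k\,a_k^2<\infty$.*

We add three remarks.

**1)** Suppose that $\omega(f,h)\ll h^{1/2}(\log(1/h))^{-\gamma}$. Condition (2.2) gives uniqueness for $\gamma>1$. Theorem 3 gives it for $\gamma>1/2$.

**2)** The conjugate of an even function is odd, and conjugation preserves $C^\alpha$ [11, Chapter III]. Theorem 1 therefore provides a non-zero holomorphic function $G$ on the unit disc, Hölder of every order below $1/2$ up to the boundary, with $\sum_{z^n=1}G(z)=0$ for all $n$.

**3)** We do not settle the endpoint. Does $C^{1/2}$ itself contain a non-zero even null function?

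## 5. Prescribed Riemann sums, Theorem 5

Let $0<\alpha<1$ and $\beta>0$. Call the pair $(\alpha,\beta)$ *free* if, for every real sequence $r_n=O(n^{-\beta})$, some even $f\in C^\alpha$ satisfies $R_nf=r_n$ for all $n$.

**Theorem 5.**

*(i) For $\alpha<1/2$, the pair $(\alpha,\beta)$ is free if $\beta>2\alpha$, and is not free if $\beta<2\alpha$.*

*(ii) For $\alpha>1/2$, the pair $(\alpha,\beta)$ is free if and only if $\beta\ge1+\alpha$.*

Part (ii) follows easily from Section 2 and is included for comparison. As $\alpha$ crosses $1/2$, the critical value of $\beta$ jumps from $1$ to $3/2$.

## 6. Corrections at the Farey fractions

It is convenient to work with the sums over reduced fractions,
$$P_qf=\sum_{\substack{1\le a\le q\\(a,q)=1}}f(a/q).$$
They satisfy
$$nR_nf=\sum_{q\mid n}P_qf,\qquad P_qf=\sum_{n\mid q}\mu(q/n)\,nR_nf .\tag{6.1}$$
For smooth $f$ we have
$$P_qf=\sum_{k\in\mathbb Z}\hat f(k)c_q(k),\tag{6.2}$$
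where $c_q(k)$ is Ramanujan's sum. We use the elementary bounds
$$|c_q(k)|\le(q,k),\qquad\sum_{q\le Q}(q,k)\le Q\,\tau(|k|)\quad(k\ne0).\tag{6.3}$$

Let $D(y)=\max_{n\le y}\tau(n)$. The classical bound for $\tau$ gives
$$\log D(4^j)\ll j/\log j\qquad(j\ge3).\tag{6.4}$$
For a prime $p\mid n$ we have $\tau(n)\le2\tau(n/p)$. Thus $D(2y)\le2D(y)$, and consequently
$$\tau(n)\le2D(X)(1+n/X)\qquad(n\ge1,\ X\ge1).\tag{6.5}$$

Fix a non-empty open interval $I\subset(0,1)$ and two real $C^\infty$ functions:

- a periodic function $w\ge0$, supported in a compact subset of $I$, with $\int_0^1w=1$;
- a function $\psi$ on $\mathbb R$, supported in $(-\frac12,\frac12)$, with $\psi(0)=1$ and $\int\psi=0$.

Implied constants may depend on $w$ and $\psi$. Let $B_j$ be the set of integers in $(2^{j-1},2^j]$.

By (6.2) and (6.3), $P_qw=\varphi(q)+O(1)$. Also $\varphi(q)\ge q/\tau(q)$. We can therefore choose $j_0\ge3$ so that
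$$P_qw\ge2^{j-2}/D(2^j)\qquad(q\in B_j,\ j\ge j_0),\tag{6.6}$$
and so that $4^{-j_0}$ is smaller than the distance from the support of $w$ to the complement of $I$. Put $q_0=2^{j_0-1}$.

For $j\ge j_0$, $q\in B_j$ and $X\ge4^j$, define a smooth periodic function by
$$g_{q,X}(x)=\frac1{P_qw}\sum_{\substack{1\le a\le q\\(a,q)=1}}w(a/q)\,\psi\big(X(x-a/q)\big)\qquad(0\le x\le1).$$
All these functions are supported in one compact subset of $I$.

**Lemma 1.** *Let $j\ge j_0$ and $X\ge4^j$.*

*(a) If $G=\sum_{q\in B_j}x_qg_{q,X}$ with $|x_q|\le u$, then*
$$\|G\|_\infty+X^{-1}\|G'\|_\infty\ll u\,2^{-j}D(2^j).$$

*(b) For $q\in B_j$ we have $P_qg_{q,X}=1$. If $s\ne q$ and $s\le2^{-j}X$, then $P_sg_{q,X}=0$.*

*(c) There is a constant $K\ge1$, depending only on $w$ and $\psi$, such that*
$$\sum_{q\in B_j}|P_sg_{q,X}|\le K\,D(X)^2\,\tau(s)\qquad(s\ge1).$$

**Proof.** Distinct fractions with denominators $q$ and $s$ are at least $1/(qs)$ apart. This gives (b). It also shows that the translates of $\psi(X\,\cdot)$ occurring in $G$ have disjoint supports, so (a) follows from (6.6).

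For (c), put $\hat\psi(\xi)=\int\psi(x)e(-\xi x)\,dx$. Expanding $w$ in its Fourier series, we find
$$\hat g_{q,X}(k)=\frac{\hat\psi(k/X)}{X\,P_qw}\sum_{l\in\mathbb Z}\hat w(l)\,c_q(l-k).\tag{6.7}$$
For $l\ne k$, (6.3) and (6.5) give
$$\sum_{q\in B_j}|c_q(l-k)|\le2^{j+1}D(X)(1+|l|)(1+|k|/X).$$
For $l=k$ the same sum is at most $4^j$. By (6.6) and the rapid decay of $\hat w$,
$$\sum_{q\in B_j}|\hat g_{q,X}(k)|\ll\frac{D(X)}{2^jX}\,|\hat\psi(k/X)|\Big(2^jD(X)(1+|k|/X)+4^j|\hat w(k)|\Big).$$

In the first term we use $\hat\psi(\xi)\ll(1+|\xi|)^{-3}$. In the second we use $\hat\psi(\xi)\ll|\xi|$, which holds because $\int\psi=0$. It gives
$$4^j|\hat w(k)\hat\psi(k/X)|\ll|k\,\hat w(k)|\ll(1+|k|)^{-2}.$$
Hence
$$\sum_{q\in B_j}|\hat g_{q,X}(k)|\ll\frac{D(X)^2}{X\,(1+|k|/X)^{2}}.\tag{6.8}$$

By (6.7), $\hat g_{q,X}(0)=0$. We now apply (6.2), with $|c_s(k)|\le\sum_{d\mid s,\ d\mid k}d$:
$$\sum_{q\in B_j}|P_sg_{q,X}|\ll D(X)^2\sum_{d\mid s}\ \sum_{m\ge1}\frac{d/X}{(1+dm/X)^2}\le D(X)^2\,\tau(s).$$
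In the last step, each inner sum is at most $\int_0^\infty(1+y)^{-2}dy=1$. ∎

**Preliminary remark.** By (c), correcting a whole block $B_j$ enlarges the later errors by a factor $s^{o(1)}$ at most. By (b), these errors appear only for $s>2^{-j}X$. Taking $X$ slightly larger than $4^j$ delays them long enough for the accumulated loss to remain $s^{o(1)}$. For bounded data, the corrections then have height about $2^{-j}$ and width about $4^{-j}$. This is where the exponent $1/2$ comes from.

**Lemma 2.** *Let $0<\beta\le1$. Let $(t_q)$ be a real sequence with $t_q=0$ for $q\le q_0$ and $t_q\ll\tau(q)q^{1-\beta}$. Then there is a continuous function $g$, supported in $I$, with $P_qg=t_q$ for all $q$ and*
$$\omega(g,h)\ll h^{\beta/2}\exp\big(C\,L(\log(1/h))\big)\qquad(0<h\le1/100).\tag{6.9}$$
*The constant $C$ depends only on $w$ and $\psi$.*

**Proof.** We may assume that $|t_q|\le\tau(q)q^{1-\beta}$. Put $X_j=2^{2j+L(j)}$. For $j=j_0,j_0+1,\dots$ define successively
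$$x_s=t_s-\sum_{j_0\le i<j}P_sG_i\quad(s\in B_j),\qquad G_j=\sum_{q\in B_j}x_q\,g_{q,X_j}.\tag{6.10}$$
By Lemma 1(b),
$$P_s\Big(\sum_{j_0\le i\le j}G_i\Big)=t_s\qquad(s\le2^j).\tag{6.11}$$

We estimate $u_j=\max_{s\in B_j}|x_s|$. Let $s\in B_j$ and $i<j$. By Lemma 1(b), $P_sG_i=0$ unless $s>2^{i+L(i)}$. In that case $i+L(i)<j$ and $X_i\le4^j$. Lemma 1(c) therefore gives
$$u_j\le2^{(1-\beta)j}D(4^j)+K\,D(4^j)^3\sum_{\substack{i\ge j_0\\ i+L(i)<j}}u_i .\tag{6.12}$$

For the indices in this sum, $j-i>i/\sqrt{\log j}$, and so $j-i\ge j/(2\sqrt{\log j})$. Since $L'(y)\ge1/(2\sqrt{\log y})$ for $y\ge3$, it follows that
$$L(j)-L(i)\ge\frac{j}{4\log j}.\tag{6.13}$$
By (6.4) there is a constant $A$ such that
$$2Kj\,D(4^j)^3\le\exp\Big(\frac{Aj}{4\log j}\Big)\qquad(j\ge3).\tag{6.14}$$

We claim that
$$u_j\le2\cdot2^{(1-\beta)j}e^{AL(j)}.\tag{6.15}$$
The first term of (6.12) is at most half this bound, by (6.14). If (6.15) holds for the smaller indices, then so is the second term, by (6.13) and (6.14). The claim follows by induction.

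Lemma 1(a) now yields
$$\|G_j\|_\infty+X_j^{-1}\|G_j'\|_\infty\ll2^{-\beta j}e^{2AL(j)}.\tag{6.16}$$
Since $L(j)=o(j)$, the series $g=\sum G_j$ converges uniformly. By (6.11), $P_qg=t_q$ for every $q$.

It suffices to prove (6.9) for small $h$. Choose $J\ge j_0$ with $4^{-J-1}<h\le4^{-J}$. We use the derivative bound in (6.16) for $j\le J$ and the supremum bound for $j>J$:
$$\omega(g,h)\ll\sum_{j_0\le j\le J}4^{j-J}2^{-\beta j}e^{(2A+1)L(j)}+\sum_{j>J}2^{-\beta j}e^{2AL(j)}\ll2^{-\beta J}e^{(2A+1)L(J)}.$$
For the second sum we used $L(j+1)-L(j)\to0$. This is (6.9), with $C=2A+1$. ∎

## 7. Proof of Theorem 2

Take $q_0$ as in Section 6, and put $t_q=P_qF$. By (6.1), $t_q=0$ for $q\le q_0$. As $F$ has mean zero, (6.2) and (6.3) give
$$|t_q|\le\sum_{k\ne0}|k\hat F(k)|\ll1 .$$
Apply Lemma 2 with $\beta=1$, and put $f=F-g$. Then $P_qf=0$ for all $q$, so $f$ is null by (6.1). It agrees with $F$ outside $I$ and satisfies (4.1).

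Now let $I_0\subset(0,1)$ be any non-empty open interval. Choose disjoint non-empty open intervals $I,I'\subset I_0$, and let $q_0$ correspond to $I$. Take a non-zero smooth $F$ of mean zero, supported in a subinterval of $I'$ that contains no fraction of denominator at most $q_0$. Then $R_nF=0$ for $n\le q_0$. The resulting null function $f$ is supported in $I_0$. It equals $F$ on $I'$, so it is not zero. ∎

If $I_0\subset(0,\frac12)$, then $f(x)+f(-x)$ is even, null and non-zero. By (4.1) it belongs to $C^\alpha$ for every $\alpha<1/2$. This completes the proof of Theorem 1.

## 8. Proof of Theorem 3

We replace the inclusion–exclusion of Section 2 by the sieve weights of Barban and Vehov. For $U\ge2$, put
$$\theta_d=\begin{cases}\mu(d)&(d\le U),\\[2pt] \mu(d)\,\log(U^2/d)/\log U&(U<d\le U^2),\\[2pt]0&(d>U^2),\end{cases}\qquad\nu(m)=\sum_{d\mid m}\theta_d .$$
Then $\nu(1)=1$, and $\nu(m)=0$ for $1<m\le U$.

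**Lemma BVG** (Barban–Vehov [2], Graham [6]). *Uniformly for $y\ge U\ge2$,*
$$\sum_{m\le y}\nu(m)^2\ll\frac y{\log U}.$$

Let $v$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. The de la Vallée Poussin mean $V_Nf$ has Fourier coefficients $v(|k|/N)\hat f(k)$. For $f\in C^\alpha$ it satisfies [11, Chapter III]
$$\|f-V_Nf\|_\infty\ll N^{-\alpha}.\tag{8.1}$$

Let $f$ be as in the theorem. Since $f$ is null, (2.1) and (8.1) give, uniformly in $n$,
$$\sum_{m\ge1}a_{nm}\,v(nm/N)=R_nV_Nf\ll N^{-\alpha}.\tag{8.2}$$
Fix $n$. Let $U$ be large and $N=\lceil U^{3/\alpha}\rceil$, so that $n\le N$ and $2N\le U^{4/\alpha}$. Apply (8.2) to $nd$, multiply by $\theta_d$, and sum over $d\le U^2$. We obtain
$$a_n+\sum_{m>U}a_{nm}\,\nu(m)\,v(nm/N)\ll U^2N^{-\alpha}\le U^{-1}.$$

By Lemma BVG and partial summation, $\sum_{U<m\le2N}\nu(m)^2/m\ll_\alpha1$. The Cauchy–Schwarz inequality then gives
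$$|a_n|\ll U^{-1}+\Big(\sum_{U<k\le U^{4/\alpha}}k\,a_k^2\Big)^{1/2}.$$
By (4.2), $a_n=0$. As $n$ was arbitrary, $f=0$.

Finally, suppose that (4.3) holds, so that $f\in C^{1/2}$. Parseval's formula for $f(x+1/(4Y))-f(x)$ gives
$$\sum_{Y<k\le2Y}k\,a_k^2\ll Y\,\omega(f,1/Y)^2=o(1/\log Y).$$
The range $(U,U^8]$ is covered by $O(\log U)$ such intervals, all with $Y\ge U$. So (4.2) holds with $\alpha=1/2$. ∎

## 9. Proof of Theorem 4

Let $\mathcal H$ be the Hilbert space with norm $\|G\|_{\mathcal H}^2=\sum_k(1+|k|)|\hat G(k)|^2$. We repeat the proof of Lemma 2 with $\beta=1$, changing only the choice of $G_j$.

Suppose that the earlier blocks have been chosen, so that the $x_q$ with $q\in B_j$ are fixed by (6.10). For $X\ge X_j$ put
$$G_{j,X}=\sum_{q\in B_j}x_q\,g_{q,X}.$$
For fixed $j$ we have $\|G_{j,X}\|_2\ll X^{-1/2}$ and $\|G_{j,X}'\|_2\ll X^{1/2}$. Moreover,
$$\|G\|_{\mathcal H}^2\le\|G\|_2^2+\|G\|_2\|G'\|_2 .$$
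So $G_{j,X}$ is bounded in $\mathcal H$ and tends weakly to zero as $X\to\infty$. By Mazur's lemma, some finite convex combination of the $G_{j,X}$ has norm at most $2^{-j}$ in $\mathcal H$. Take this combination as $G_j$.

The identity (6.11) is unaffected. Let $s\in B_j$, $i<j$ and $X\ge X_i$. If $P_sG_{i,X}\ne0$, then $X<2^is\le2^{i+j}$ by Lemma 1(b). This again forces $i+L(i)<j$ and $X\le4^j$. By convexity, (6.12) still holds. So do (6.15) and the supremum bound in (6.16).

Thus $g=\sum G_j$ converges both uniformly and in $\mathcal H$, and $P_qg=t_q$ for all $q$. Using this $g$ in Section 7, we obtain a non-zero even null function in $\mathcal H$. ∎

## 10. Proof of Theorem 5

**The case $\alpha<1/2$, $\beta>2\alpha$.** Decreasing $\beta$ if necessary, we may assume that $2\alpha<\beta\le1$. Let $r_n=O(n^{-\beta})$.

The system (2.1) is triangular for cosine polynomials. So there is such a polynomial $p$, of mean zero and degree at most $q_0$, with $R_np=r_n$ for $n\le q_0$. Put $r'_n=r_n-R_np$. Then $r'_n=0$ for $n\le q_0$, and $r'_n=r_n$ for $n>q_0$. The sequence
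$$t_q=\sum_{n\mid q}\mu(q/n)\,n\,r'_n$$
satisfies the hypotheses of Lemma 2. The resulting $g$ lies in $C^\alpha$ by (6.9), and $R_ng=r'_n$ by (6.1). The function $p(x)+\frac12\big(g(x)+g(-x)\big)$ has the required properties.

**The case $\beta<2\alpha$.** For an integer $Q\ge2$, put $\rho_n=\max(0,\,1-|n-2Q|/Q)$. We show that every $f\in C^\alpha$ of mean zero satisfies
$$\sum_n\rho_nR_nf\ll Q^{1-2\alpha}.\tag{10.1}$$

For $N=1,2,4,\dots$ let $f_N=V_{2N}f-V_Nf$. This polynomial has mean zero and degree less than $4N$, and $\|f_N\|_\infty\ll N^{-\alpha}$ by (8.1). We have $f=V_1f+\sum_Nf_N$, and $R_nV_1f=0$ for $n\ge2$.

The polynomial $W(x)=\sum\rho_ne(nx)$ is a Fejér kernel multiplied by $e(2Qx)$, so $\|W\|_1=1$. As $\rho_n=0$ for $n\le Q$,
$$\sum_n\rho_nR_nf_N=\sum_{0<|m|<4N/Q}\ \int_0^1f_N(x)\,W(-mx)\,dx\ll N^{1-\alpha}/Q .$$
The left side is also $O(QN^{-\alpha})$, since $\sum\rho_n=Q$. Using the first bound for $N\le Q^2$ and the second for $N>Q^2$, we obtain (10.1).

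If $R_nf=n^{-\beta}$ for all $n$, then $f$ has mean zero and the left side of (10.1) is $\gg Q^{1-\beta}$. This is impossible when $\beta<2\alpha$, and (i) is proved.

**The case $\alpha>1/2$.** Suppose that $\beta\ge1+\alpha$, and put $a_n=\sum_m\mu(m)r_{mn}$. Then $a_n\ll n^{-1-\alpha}$, so $\sum a_n\cos2\pi nx$ belongs to $C^\alpha$. Its Riemann sums are the $r_n$, by (2.1) and Möbius inversion.

Suppose instead that $\beta<1+\alpha$. Choose $\gamma$ with $\max(1,\beta)<\gamma<1+\alpha$, and put
$$F(x)=\sum_{k\ge1}k^{-\gamma}\cos2\pi kx .$$
Then $R_nF=\zeta(\gamma)n^{-\gamma}=O(n^{-\beta})$. By Section 2, an even function in $C^\alpha$ with these Riemann sums would equal $F$. But the terms with $1/(4h)\le k\le1/(2h)$ show that $F(0)-F(h)\gg h^{\gamma-1}$ for small $h$. So $F\notin C^\alpha$, and (ii) is proved. ∎
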